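\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathscr H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}

\title{Which defect measures allow maximal $L^\infty$ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski showed that the defect measure of a quasimode with maximal
$L^\infty$ growth has an absolutely continuous part on the flow-out of some
point. We replace this by a necessary and sufficient condition, and we
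compute the largest growth compatible with each defect measure. The new
condition involves the actions and Maslov indices of loops. For real
analytic metrics we deduce the full converse of Galkowski's theorem. For
smooth metrics we show that this converse is false in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, smooth Riemannian manifold of dimension
$n\ge2$. Normalized Laplace eigenfunctions with eigenvalue $\lambda^2$ are
$O(\lambda^{(n-1)/2})$ in $L^\infty$ \cite{Ho}, and zonal harmonics attain
this rate. Galkowski \cite{G} found a condition that the defect measure of
any sequence attaining it must satisfy. He proved a converse when all
geodesics through some point close up at a common time and carry the whole
measure. In this article we settle the converse in general.

As in \cite{G}, we work with a semiclassical pseudodifferential operator $P$
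(see Appendix~\ref{a:semi}). We assume throughout that $P$ is self-adjoint,
of positive order and elliptic outside a compact subset of $T^*M$, and that
its principal symbol $p$ satisfies
\begin{equation}\label{e:p}
\partial_\xi p\ne0\quad\text{on }\Sigma:=\{p=0\}.
\end{equation}
We write $p_1$ for the subprincipal symbol and $G_t=\exp(tH_p)$.
\emph{Invariant} always means invariant under $G_t$. By \emph{the Laplacian}
we mean $P=\frac12(-h^2\Delta_g-1)$, for which $p_1=0$ and $G_t$ is the unit
speed geodesic flow on $\Sigma=S^*M$.

A \emph{quasimode} with parameters $h_j\to0$ is a compactly microlocalized
sequence $u=(u_j)$ with $\|u_j\|_{L^2}=1$ and $\|Pu_j\|_{L^2}=o(h_j)$. It has
\emph{defect measure} $\mu$ if
$\langle\Op_{h_j}(a)u_j,u_j\rangle\to\int a\,d\mu$ for all
$a\in C_c^\infty(T^*M)$. Then $\mu$ is an invariant probability measure on
$\Sigma$. We put
\[
N(u):=\limsup_{j\to\infty}\,(2\pi h_j)^{\frac{n-1}2}\|u_j\|_{L^\infty}
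\]
and say that $u$ has \emph{maximal growth} if $N(u)>0$.

For $x\in M$ let $\Sigma_x=\Sigma\cap T_x^*M$, let
$\Lambda_x=\bigcup_tG_t\Sigma_x$, and let $\cH^n_x$ be $n$-dimensional
Hausdorff measure on $\Lambda_x$. We give $\Sigma_x$ the measure $\omega_x$
defined by $d\omega_x\,dp=d\xi$, where $d\xi$ is the volume that $g$ induces
on $T^*_xM$. Fix $\tau>0$ so small that no trajectory in $\Sigma$ returns to
its initial fibre at a time in $(0,4\tau]$. In the coordinates
$(t,\xi)\mapsto G_t\xi$ on $\Lambda_{x,\tau}=\bigcup_{|t|\le\tau}G_t\Sigma_x$,
an invariant measure $\mu$ takes the form
\[
dt\times(f_x\omega_x+\rho_x),\qquad f_x\in L^1(\omega_x),\quad
\rho_x\perp\omega_x .
\]
Theorems 1 and 2 of \cite{G} say that
$N(u)\le C_n\sup_x\int\sqrt{f_x}\,d\omega_x$ for some constant $C_n$, so that
maximal growth forces
\begin{equation}\label{e:G}
f_x\neq0\quad\text{for some }x\in M.
\end{equation}

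What \eqref{e:G} does not record is the phase with which a wave returns to
$x$. A \emph{loop} at $x$ is a pair $(t,\xi)\in\R\times\Sigma_x$ with
$G_t\xi\in\Sigma_x$. We integrate over the set $\cG_x$ of loops by
\[
\int_{\cG_x}F:=\int_{\Sigma_x}\sum_{t:\ (t,\xi)\in\cG_x}F(t,\xi)\,d\omega_x(\xi).
\]
Near almost every loop, the return map is the restriction of a local
diffeomorphism of $\Sigma_x$ (Lemma~\ref{l:loops}). Let $J(t,\xi)$ be its
Jacobian with respect to $\omega_x$, and let $m(t,\xi)$ be the Maslov index
of the trajectory on $\Lambda_x$. For the Laplacian and $t>0$, $m$ is the
number of conjugate points in $(0,t]$, counted with multiplicity.

A quasimode may peak at points $y$ that only tend to $x$, so we need the
phase of a loop as seen from $y$. Fix coordinates $z=(z_1,z')$ centred at
$x$, with dual variables $\zeta$, such that $\partial_{\zeta_1}p\ne0$ almost
everywhere on $\Sigma_x$. Fix also a smooth family of diffeomorphisms
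$\Sigma_x\ni\xi\mapsto\xi_y\in\Sigma_y$ with $\xi_x=\xi$. For almost every
loop $(t,\xi)$ and all $y$ close enough to $x$, the trajectory from $\xi_y$
crosses $\{z_1=y_1\}$ transversally at a time near $t$. Let $(z,\zeta)$ be the
crossing point and $S$ the action $\int\zeta\,dz$ up to that time. Put
\begin{equation}\label{e:phase}
W_y:=S+\zeta'\cdot(y'-z'),\qquad
c_{y,h}(t,\xi):=i^{-m(t,\xi)}
\exp\Big(\frac ihW_y-i\int_0^tp_1(G_s\xi)\,ds\Big).
\end{equation}
For the Laplacian, $c_{x,h}=i^{-m}e^{it/h}$. We set $c_{y,h}=0$ where it is
not defined; this has no effect on limits as $y\to x$.

Given $(h_j)$, a \emph{limit phase at $x$} is a weak-$*$ limit $c$ in
$L^\infty(\cG_x)$ of a subsequence of $c_{y_j,h_j}$, where $y_j\to x$. For
$B\subset\Sigma_x$ Borel we average it over the loops from $B$ to $B$:
\begin{equation}\label{e:Q}
Q_c(B):=\lim_{T\to\infty}\frac1T\int_{\cG_x}
1_{(0,T]}(t)\,1_B(\xi)\,1_B(G_t\xi)\,c\,J^{1/2}.
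\end{equation}
We will see that this limit exists and is nonnegative. Our main result is the
following.

\begin{theo}\label{t:main}
Let $\mu$ be the defect measure of a quasimode with parameters $(h_j)$. Then
$\mu$ is the defect measure of a quasimode with maximal growth, with
parameters in a subsequence of $(h_j)$, if and only if there are a point
$x\in M$ and a limit phase $c$ at $x$ such that
\begin{equation}\label{e:new}
Q_c(\{f_x>0\})>0.
\end{equation}
\end{theo}

Clearly \eqref{e:new} implies \eqref{e:G}. Theorem~\ref{t:main} follows from
an exact local statement. For finite measures $\mu,\sigma$ on $\Sigma$ let
\[
\cA(\mu,\sigma):=\int\sqrt{\frac{d\mu}{d\lambda}\,\frac{d\sigma}{d\lambda}}
\;d\lambda,\qquad\lambda=\mu+\sigma,
\]
be their Hellinger affinity. It vanishes exactly when $\mu\perp\sigma$.

\begin{theo}\label{t:local}
Suppose that $y_j\to x$ and $c_{y_j,h_j}\to c$ weak-$*$.
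\begin{enumerate}
\item[(a)] The limits \eqref{e:Q} exist and are nonnegative, and $Q_c^{1/2}$
is subadditive on disjoint sets. There is a unique finite invariant measure
$\sigma_c$ with $\sigma_c(A)=Q_c(A\cap\Sigma_x)$ for all invariant Borel sets
$A\subset\Sigma$. Moreover $\sigma_c\ll\cH^n_x$.
\item[(b)] If $u$ is a quasimode with parameters $(h_j)$ and defect measure
$\mu$, then
\[
\limsup_{j\to\infty}\,(2\pi h_j)^{\frac{n-1}2}|u_j(y_j)|
\le\cA(\mu,\sigma_c)\le\int_{\Sigma_x}\sqrt{f_x}\,d\omega_x .
\]
\item[(c)] For every such $u$ there is, along a subsequence, a quasimode $v$
with the same defect measure and
$(2\pi h_j)^{\frac{n-1}2}v_j(y_j)\to\cA(\mu,\sigma_c)$.
\end{enumerate}
\end{theo}

\begin{cor}\label{c:exact}
Let $\mu$ be as in Theorem~\ref{t:main}. The supremum of $N(v)$, over
quasimodes $v$ with defect measure $\mu$ and parameters in a subsequence of
$(h_j)$, equals $\sup_{x,c}\cA(\mu,\sigma_c)$.
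\end{cor}

We can also say which measures satisfy the hypothesis of
Theorem~\ref{t:main}. Let $\cP$ be the set of points that have a
neighbourhood in $\Sigma$ filled by closed trajectories of bounded period.
For the Laplacian, each component $O$ of $\cP$ has a least common period
$T_O$, and its geodesics have a common number $m_O$ of conjugate points in
$(0,T_O]$ (Lemma~\ref{l:periodic}).

\begin{theo}\label{t:modes}
Let $\mu$ be an invariant probability measure and let $h_j\to0$. If
$\mu(\cP)=0$, then $\mu$ is the defect measure of a quasimode with parameters
in a subsequence of $(h_j)$. For the Laplacian, this conclusion holds if and
only if, along some subsequence,
\begin{equation}\label{e:BS}
i^{-m_O}e^{iT_O/h_j}\to1\quad\text{for every component $O$ of $\cP$ with }
\mu(O)>0.
\end{equation}
\end{theo}

On any smooth manifold, Theorems~\ref{t:main} and~\ref{t:modes} together
describe the defect measures of Laplace quasimodes with maximal growth purely
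in terms of the geodesic flow. In two situations the phases drop out and
\eqref{e:G} is itself sufficient. We define a \emph{wide quasimode} like a
quasimode, but with $\|Pu_j\|_{L^2}=O(h_j)$.

\begin{theo}\label{t:converse}
Let $\mu$ be an invariant probability measure and put
$N_\mu=\sup_x\int\sqrt{f_x}\,d\omega_x$.
\begin{enumerate}
\item[(a)] If $P$ is the Laplacian of a real analytic metric, there are
quasimodes with defect measure $\mu$, and the supremum of $N(u)$ over them is
$N_\mu$.
\item[(b)] For general $P$, there are wide quasimodes with defect measure
$\mu$, and the supremum of $N(u)$ over them is $N_\mu$.
\end{enumerate}
Moreover, if a wide quasimode has maximal growth, then its defect measure,
invariant or not, fails to be singular to some $\cH^n_x$.
\end{theo}

For smooth metrics and quasimodes in the original sense, \eqref{e:new} is
strictly stronger than \eqref{e:G}.

\begin{theo}\label{t:example}
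For every $n\ge2$ there is a smooth metric on $S^1\times S^{n-1}$ whose
Laplacian has the following properties.
\begin{enumerate}
\item[(a)] For $x$ in a nonempty open set, the smoothly closed geodesics
through $x$ fill a set of directions of positive measure, and some quasimode
has a defect measure with $f_x\ne0$.
\item[(b)] No quasimode has maximal growth.
\end{enumerate}
\end{theo}

\begin{rem}
The upper bounds apply to exact eigenfunctions, but our converses produce
quasimodes. We make no claim in general about the existence of exact
eigenfunctions with a given defect measure; compare
\cite[Theorem 1.6]{SZ02}. On the round sphere the spectral gaps and
\eqref{e:KTZ} show that a quasimode differs from an eigenfunction by $o(1)$
in $L^2$ and by $o(h^{(1-n)/2})$ in $L^\infty$. There
Theorem~\ref{t:converse}(a) holds for exact eigenfunctions.
\end{rem}

\subsection{Relation with previous results}

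Defect measures were first used to study $L^\infty$ growth by Galkowski and
Toth \cite{GT}, and \cite{G} is the closest work to ours. In the notation of
\cite[Theorem 2]{G}, our $f_x$ is $f\,|\nu(H_p)|\,|\partial_\xi p|_g$, so the
last integral in Theorem~\ref{t:local}(b) is the one appearing there. The
constant left unspecified there can thus be taken to be $(2\pi)^{(1-n)/2}$.
Canzani and Galkowski extended the upper bound to averages over submanifolds
\cite{CG1} and made it quantitative with geodesic beams \cite{CG2,CG3}. The
last sentence of Theorem~\ref{t:converse} is close to their estimates. These
works give necessary conditions for maximal growth, which do not involve the
phases of loops.

In the other direction, Sogge, Toth and Zelditch \cite{STZ} built quasimodes
with maximal growth at a point where all geodesics close up at a common time,
and \cite[Theorem 3]{G} prescribes their defect measure on the flow-out of
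that point. Sogge and Zelditch \cite{SZ16} proved that an analytic manifold
has quasimodes with maximal growth if and only if it has a non-dissipative
point, that is, a point whose return map preserves a nonzero finite
absolutely continuous measure. Theorem~\ref{t:converse}(a) sharpens this to a
statement about each defect measure. They also raised the question of smooth
metrics, and necessity was extended to that case in \cite{G}.
Theorem~\ref{t:example} shows that sufficiency does not extend. The tori of
\cite[Theorem 1.6]{SZ02} have many loops and no \emph{eigenfunctions} with
maximal growth; Theorem~\ref{t:example} excludes all quasimodes.

The role of the phases $i^{-m}e^{it/h}$ in the spectral function at a fixed
point was discovered by Safarov \cite{Sa}, and Lemma~\ref{l:gram} is a
microlocal version of his formula that allows the point to move. The use of
the mean ergodic theorem comes from \cite{SZ16}. Inequality \eqref{e:hell}
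quantifies the known orthogonality of sequences with mutually singular defect
measures \cite{Ge}. Special cases of Theorem~\ref{t:modes} appear, in
stronger forms, for spheres in \cite{JZ} and for hyperbolic manifolds in
\cite{ES}. Section~\ref{s:example} uses two classical devices: Abel inversion
on surfaces of revolution \cite[Chapter 4]{Be}, and random constructions of
thin measures with decaying Fourier transform \cite{Ka}.

\subsection{Comments on the proof}

We gather sequences of functions into a Hilbert space on which
pseudodifferential operators commute and quasimodes are the fixed vectors of
the propagator. Evaluation at $y_j$ becomes the inner product with a
Lagrangian state $\Phi$ on $\Lambda_x$. Only the projection of $\Phi$ onto the
fixed vectors matters, and $\sigma_c$ is the defect measure of that
projection. Multiplying it by the invariant function
$\sqrt{d\mu/d\sigma_c}$ gives the extremal quasimode. To identify $\sigma_c$
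we compute inner products of Lagrangian states with no assumption on how
$\Lambda_x$ meets itself.

\section{Consequences of Theorem~\ref{t:local}}

\begin{proof}[Proof of Corollary~\ref{c:exact} and Theorem~\ref{t:main}]
Given $v$, let $y_j$ be a maximum point of $|v_j|$. Pass to a subsequence
along which the $\limsup$ defining $N(v)$ is a limit, $y_j\to x$, and
$c_{y_j,h_j}\to c$. Theorem~\ref{t:local}(b) gives
$N(v)\le\cA(\mu,\sigma_c)$. Conversely, part (c) gives for each limit phase a
quasimode with $N(v)\ge\cA(\mu,\sigma_c)$. This proves the corollary.

Let $F\cH^n_x$ be the part of $\mu$ that is absolutely continuous with respect
to $\cH^n_x$. It is invariant, because $G_t$ preserves $\cH^n_x$-null sets.
Put
\[
A=\{q\in\Lambda_x: F(G_tq)>0\text{ for almost every }t\}.
\]
This set is invariant, and by Fubini's theorem it agrees with $\{F>0\}$ up to
an $\cH^n_x$-null set. Hence $A\cap\Sigma_x$ agrees with $\{f_x>0\}$ up to an
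$\omega_x$-null set. Since $\sigma_c\ll\cH^n_x$, we have
$\cA(\mu,\sigma_c)>0$ if and only if $\sigma_c(A)>0$, which is \eqref{e:new}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}(a)]
By analyticity $\cP$ is empty or all of $S^*M$, so quasimodes with defect
measure $\mu$ exist by Theorem~\ref{t:modes}. They satisfy $N(u)\le N_\mu$ by
Corollary~\ref{c:exact} and Theorem~\ref{t:local}(b).

Fix $x$ with $f_x\ne0$. As $\mu$ is finite, the loops with $t\ne0$ have
positive measure. Locally the loops are the zeros of an analytic map (see the
proof of Lemma~\ref{l:loops}). Where they have positive measure, they
therefore fill an open set of directions. Their length $t$ is then locally
constant by the first variation formula, and $G_t\Sigma_x=\Sigma_x$ by
analytic continuation. So almost every loop has $t\in\ell\Z$, where $\ell$ is
the least positive time with $G_\ell\Sigma_x=\Sigma_x$.

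The loops of length $\ell$ have a common index $m_0$, and those of length
$k\ell$ have index $km_0$. Take $y_j=x$ and $h_j=\ell/(2\pi j+\pi m_0/2)$. Then
$c_{x,h_j}=1$ on almost every loop of positive length. If $\cP=O=S^*M$, then
$T_O\in\ell\Z$, so \eqref{e:BS} holds. By Theorem~\ref{t:modes} and
Theorem~\ref{t:local}(c), it remains to show that
$\cA(\mu,\sigma_c)\ge\int\sqrt{f_x}\,d\omega_x$ when $c=1$ for $t>0$.

Let $V$ be the unitary operator $a\mapsto J^{1/2}\,a\circ G_\ell$ on
$L^2(\omega_x)$, and let $E_0$ be the projection onto its fixed vectors. The
map $[0,\ell)\times\Sigma_x\to\Lambda_x$ is injective off a null set. So the
invariance of $\mu$ gives $V\sqrt{f_x}=\sqrt{f_x}$, and
$\mu(A)\ge\ell\int_Af_x\,d\omega_x$ for invariant $A$. Multiplication by $1_A$
commutes with $V$, so the mean ergodic theorem gives
$\sigma_c(A)=\ell^{-1}\|1_AE_01\|^2$. Therefore
\[
\int_A\sqrt{f_x}\,d\omega_x=\langle1_A\sqrt{f_x},\,1_AE_01\rangle
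\le\sqrt{\mu(A)\sigma_c(A)}.
\]
Sum over a finite invariant partition and apply Lemma~\ref{l:aff}.
\end{proof}

\section{Dynamical and measure theoretic preliminaries}

\subsection{Loops and closed trajectories}

By \eqref{e:p} and Fubini's theorem, almost every linear choice of the
coordinate $z_1$ has $\partial_{\zeta_1}p\neq0$ almost everywhere on
$\Sigma_x$. Call a loop $(t,\xi)$ \emph{regular} if
\[
dG_t(T_\xi\Sigma_x)\subset T_{G_t\xi}\Sigma_x\oplus\R H_p
\qquad\text{and}\qquad\partial_{\zeta_1}p(G_t\xi)\ne0.
\]
Near a regular loop, $(z_1,\zeta')\circ G_t$ is a system of coordinates on
$\R\times\Sigma_x$.

\begin{lem}\label{l:loops}
Almost every loop is regular. Near a regular loop, the return map is the
restriction of a local diffeomorphism of $\Sigma_x$. For every interval $I$ of
length one,
\begin{equation}\label{e:CS}
\int_{\cG_x}1_I(t)\,|a(\xi)\,b(G_t\xi)|\,J^{1/2}
\le C\|a\|_{L^2(\omega_x)}\|b\|_{L^2(\omega_x)}.
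\end{equation}
\end{lem}

\begin{proof}
Given a loop, take a hypersurface through $x$ transverse to the trajectory at
its endpoint. The nearby loops correspond to the zeros of the smooth map that
sends $\xi$ to the position $z$ at which its trajectory crosses this
hypersurface. The differential of a smooth map vanishes almost everywhere on
its zero set. This gives the first condition for almost every loop.

Where that condition holds, the crossing covector, projected to $\Sigma_x$,
defines a local diffeomorphism that extends the return map. Countably many
such maps suffice, and they pull back null sets to null sets. So the second
condition also holds almost everywhere.

Finally, the loop times of each $\xi$ are $4\tau$-separated, and the reversal
$(t,\xi)\mapsto(-t,G_t\xi)$ of $\cG_x$ has Jacobian $J$. Now \eqref{e:CS}
follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{l:periodic}
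Let $P$ be the Laplacian and let $O$ be a component of $\cP$. There is $T_O>0$
such that $G_{T_O}=\Id$ on $O$ and the points of least period $T_O$ are open
and dense in $O$. The number of conjugate points in $(0,T_O]$ is constant on
$O$.
\end{lem}

\begin{proof}
Near $q\in\cP$ all periods are bounded, so some power of the Poincar\'e map at
$q$ is the identity. The corresponding return time is locally constant by the
first variation formula. Thus the flow is a smooth circle action near each
orbit in $\cP$, and the first assertion follows from the principal orbit
theorem. The endpoint $T_O$ is conjugate with the maximal multiplicity $n-1$
throughout $O$, so the Morse index is locally constant.
\end{proof}

\subsection{The affinity of two measures}

\begin{lem}\label{l:aff}
The affinity $\cA(\mu,\sigma)$ is the infimum of
$\sum_k\sqrt{\mu(A_k)\sigma(A_k)}$ over finite Borel partitions of $\Sigma$.
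If $\mu$ and $\sigma$ are invariant, then $\theta=d\mu/d(\mu+\sigma)$ has an
everywhere invariant Borel representative, and invariant partitions suffice.
Two finite invariant measures that agree on invariant Borel sets are equal.
\end{lem}

\begin{proof}
Every such sum is at least $\cA(\mu,\sigma)$ by the Cauchy--Schwarz
inequality. The sums converge to $\cA(\mu,\sigma)$ for the preimages under
$\theta$ of finer and finer partitions of $[0,1]$. In the invariant case,
replace $\theta$ by $\limsup_Nq_N$, where
$q_N=N^{-1}\int_0^N\theta\circ G_t\,dt$. If $\mu$ and $\sigma$ agree on
$\{\theta>\frac12\}$ and on $\{\theta<\frac12\}$, then $\theta=\frac12$ almost
everywhere.
\end{proof}

\section{States microlocalized to $\Lambda_x$}

\subsection{A limit Hilbert space}

Fix $(h_j)$ and a free ultrafilter $\cU$ on $\mathbb N$. Bounded sequences in
$L^2(M)$, with $\langle v,w\rangle=\lim_\cU\langle v_j,w_j\rangle$ and modulo
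null vectors, form a Hilbert space. Let $\sH$ be the closure in it of the
sequences with $\|Pv_j\|=O(h_j)$. Such sequences satisfy
$\|U(t)v_j-v_j\|\le C|t|$, where $U(t)=e^{-itP/h_j}$. So the propagators
induce a strongly continuous unitary group $U_t=e^{-itD}$ on $\sH$. Let $E$ be
the orthogonal projection onto $\ker D$.

For $a\in C_c^\infty(T^*M)$ we have $[P,\Op_h(a)]=O(h)$, so $\Op_{h_j}(a)$
induces an operator $\Pi(a)$ on $\sH$. By ellipticity it is $0$ if $a=0$ near
$\Sigma$, and the identity if $a=1$ near $\Sigma$. By the symbol calculus,
$\Pi$ therefore defines a unital $*$-representation of $C(\Sigma)$. The
spectral theorem extends it to bounded Borel functions. Egorov's theorem gives
\[
U_{-t}\Pi(a)U_t=\Pi(a\circ G_t),
\]
first for smooth $a$ and then for Borel $a$. In particular $\Pi(a)$ commutes
with $E$ when $a$ is invariant.

Each $v\in\sH$ has a measure $\mu_v(B)=\|\Pi(1_B)v\|^2$, which is invariant if
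$v\in\ker D$. Splitting the inner product over a partition and using
Lemma~\ref{l:aff}, we get
\begin{equation}\label{e:hell}
|\langle v,w\rangle|\le\cA(\mu_v,\mu_w).
\end{equation}
If $\mu_v\perp\mu_w$, then $\mu_{v+w}=\mu_v+\mu_w$.

A wide quasimode with defect measure $\mu$ defines a vector $u\in\sH$ with
$\mu_u=\mu$, and a quasimode defines one in $\ker D$. The next lemma goes in
the opposite direction. Fix $\chi\in C_c^\infty(\R;[0,1])$, equal to $1$ near
$0$, with $\partial_\xi p\neq0$ wherever $p$ is near $\supp\chi$.

\begin{lem}\label{l:extract}
Let $v^k\in\operatorname{Dom}D$, and suppose that $\mu_{v^k}$ converges weakly
to a probability measure $\mu$ and that $\limsup_k\|Dv^k\|=\kappa<\infty$. Let
$\Psi^l=(\Psi^l_j)\in\sH$, $l=1,2,\dots$, satisfy
$\langle v^k,\Psi^l\rangle\to\beta_l$. Then there are $j_1<j_2<\cdots$ and a
wide quasimode $(u_k)$, with parameters $h_{j_k}$ and defect measure $\mu$,
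such that
\[
\limsup_kh_{j_k}^{-1}\|Pu_k\|\le\kappa,\qquad
\langle u_k,\Psi^l_{j_k}\rangle\to\beta_l\quad\text{for all }l.
\]
\end{lem}

\begin{proof}
For $v=(v_j)\in\sH$ and $\psi\in C_c^\infty(\R)$, the sequence
$w_j=\chi(P)\int\psi(t)U(t)v_j\,dt$ represents $\int\psi(t)U_tv\,dt$. This is
clear from Riemann sums when $\|Pv_j\|=O(h_j)$, and follows in general by
density. Likewise $h_j^{-1}Pw_j$ represents $-i\int\psi'(t)U_tv\,dt$, which
equals $\int\psi(t)U_tDv\,dt$ if $v\in\operatorname{Dom}D$.

Apply this to $v^k$, with $\psi\geq0$ an approximate identity so concentrated
that $\|w-v^k\|<1/k$. Let $(a_l)$ be a dense sequence of test symbols. For $j$
in a set belonging to $\cU$, and so for infinitely many $j$, the numbers
\[
\|w_j\|,\quad h_j^{-1}\|Pw_j\|,\quad
\langle\Op_{h_j}(a_l)w_j,w_j\rangle,\quad\langle w_j,\Psi^l_j\rangle
\qquad(l\le k)
\]
are within $1/k$ of their limits along $\cU$. Choose such an index
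$j_k>j_{k-1}$ and let $u_k=w_{j_k}/\|w_{j_k}\|$.
\end{proof}

\subsection{Point values}

Let $y_j\to x$ and put $e_j=(2\pi h_j)^{\frac{n-1}2}\chi(P)\delta_{y_j}$. For
$\varphi\in C_c^\infty(\R)$ and $a\in C^\infty(\Sigma_x)$, extend $a$ to a
symbol and define
\[
\Phi_j(\varphi,a)=\int\varphi(t)U(t)\Op_{h_j}(a)e_j\,dt.
\]
When $a=1$ we omit $\Op_{h_j}(a)$. These are Lagrangian states. By (L2) in the
appendix they define vectors $\Phi(\varphi,a)\in\sH$ that do not depend on the
extension, and
\begin{equation}\label{e:shift}
U_s\Phi(\varphi,a)=\Phi(\varphi(\cdot-s),a),\qquad
D\Phi(\varphi,a)=-i\Phi(\varphi',a).
\end{equation}
If $(t,\xi)\mapsto G_t\xi$ is injective on $\supp\varphi\times\supp a$, then
(L2) also shows that
\begin{equation}\label{e:measure}
\mu_{\Phi(\varphi,a)}\text{ is the image of }
|\varphi(t)a(\xi)|^2\,dt\,d\omega_x\text{ under this map.}
\end{equation}
Cutting $\varphi$ into short pieces gives
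$\|\Phi(\varphi,a)\|\le C_\varphi\|a\|_{L^2(\omega_x)}$. So $\Phi(\varphi,a)$,
\eqref{e:shift} and \eqref{e:measure} extend to $a\in L^2(\omega_x)$.

If $\supp\varphi\subset[-\tau,\tau]$ and $A$ is an invariant Borel set, then
\begin{equation}\label{e:cut}
\Pi(1_A)\Phi(\varphi,1)=\Phi(\varphi,1_{A\cap\Sigma_x}).
\end{equation}
Indeed, if $a$ is smooth and constant along the segments that make up
$\Lambda_{x,\tau}$, then $\Pi(a)\Phi(\varphi,1)=\Phi(\varphi,a)$ by (L2). Let
$a|_{\Sigma_x}$ tend to $1_A$ in $L^2(\omega_x)$ and use \eqref{e:measure}.

\begin{lem}\label{l:point}
Let $\varphi\ge0$ have integral one and support in $[-\e,\e]$, where
$\e\le1$. For every wide quasimode $u$,
\[
\big|(2\pi h_j)^{\frac{n-1}2}u_j(y_j)-\langle u_j,\Phi_j(\varphi,1)\rangle\big|
\le C\e^{1/2}h_j^{-1}\|Pu_j\|+o(1).
\]
\end{lem}

\begin{proof}
We drop the index $j$. The function $(1-\chi(P))u$ is compactly microlocalized
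and $O(h)$ in $L^2$, hence $O(h^{1-n/2})$ in $L^\infty$. So
$(2\pi h)^{\frac{n-1}2}u(y)=\langle u,e\rangle+o(1)$.

Next, $\Phi(\varphi,1)=\hat\varphi(P/h)e$, where
$|1-\hat\varphi(\lambda)|\le\min(\e|\lambda|,2)$. By \eqref{e:KTZ} and duality,
$\|1_{[\lambda,\lambda+1]}(P/h)e\|\le C$ uniformly in $\lambda$. Therefore
\[
|\langle u,e-\Phi(\varphi,1)\rangle|\le Ch^{-1}\|Pu\|
\Big(\sum_{k\ge1}\min(\e,k^{-1})^2\Big)^{1/2}\le C\e^{1/2}h^{-1}\|Pu\|.
\qedhere
\]
\end{proof}

\subsection{Inner products}

Let $c$ be the weak-$*$ limit of $c_{y_j,h_j}$ along $\cU$.

\begin{lem}\label{l:gram}
Let $a,b\in L^2(\omega_x)$ and $\varphi,\psi\in C_c^\infty(\R)$, and put
$k(t)=\int\varphi(t+s)\overline{\psi(s)}\,ds$. Then
\[
\langle\Phi(\varphi,a),\Phi(\psi,b)\rangle
=\int_{\cG_x}k(t)\,a(\xi)\,\overline{b(G_t\xi)}\,c\,J^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{e:CS}, both sides are continuous in $a$ and $b$, so we may take them
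smooth. The inner product at index $j$ is then
\begin{equation}\label{e:diag}
(2\pi h_j)^{\frac{n-1}2}\big[\chi(P)\Op_{h_j}(b)^*\Phi_j(k,a)\big](y_j).
\end{equation}

Choose around each regular loop an open set in $\R\times\Sigma_x$ on which
(L3) applies. The loops with $t\in\supp k$ that lie in none of these sets form
a compact set. By Lemma~\ref{l:loops} its projection to $\Sigma_x$ is null. By
continuity again, we may assume that $a$ vanishes near this projection. Using
partitions of unity in $t$ and in $\xi$, we may then assume that
$\supp k\times\supp a$ either contains no loop or lies in one of the chosen
sets. In the first case \eqref{e:diag} is $O(h_j^\infty)$ by (L1).

In the second case, rescale $z'$ so that $\det g(x)=1$; this does not change
$W_y$. Apply (L3) at the point $y_j$, and change the integration variable from
$\zeta'$ to $\xi$. Then \eqref{e:diag} becomes
\[
\int e^{iW_{y_j}(\xi)/h_j}\beta(\xi)\,d\omega_x(\xi)+o(1).
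\]
Here $\beta$ is smooth and compactly supported. The phase $W_y$ is given by
\eqref{e:phase} for all $\xi$ in an open set, whether or not $\xi$ loops, and
it is smooth in $(y,\xi)$. On the section $\{z_1=y_1\}$ we have
$dS=\zeta'\cdot dz'$, so
\[
d_\xi W_y=(y'-z')\cdot d\zeta'.
\]
Thus the critical set $Z$ of $W_x$ is exactly the set of looping directions.
Approximate $\beta1_{Z^c}$ in $L^1$ by smooth functions supported away from $Z$
and integrate by parts. This shows that the integral over $Z^c$ tends to zero.

At a regular loop in $Z$, the velocity through the section is
$|\partial_{\zeta_1}p|$ and $d\zeta'=|\partial_{\zeta_1}p|\,J\,d\omega_x(\xi)$,
with $\partial_{\zeta_1}p$ evaluated at the endpoint. Hence
\[
\Big|\frac{dt\,d\omega_x}{dz_1\,d\zeta'}\Big|^{1/2}d\zeta'=J^{1/2}d\omega_x(\xi).
\]
So almost everywhere on $Z$ we have
$\beta=i^{-m}e^{-i\int p_1}k(t)a(\xi)\overline{b(G_t\xi)}J^{1/2}$. The integral
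over $Z$ therefore converges along $\cU$ to the stated expression.
\end{proof}

Suppose that $\varphi\ge0$ and $\int\varphi=1$, and take $\psi=\varphi$, so that
$\int k=1$. By the mean ergodic theorem, $\|E\Phi(\varphi,a)\|^2$ is the limit
of $T^{-1}\int_0^T\langle U_s\Phi(\varphi,a),\Phi(\varphi,a)\rangle\,ds$. The
function $\int_0^Tk(t-s)\,ds$ equals $1_{(0,T]}(t)$ except within a bounded
distance of $0$ and $T$. So \eqref{e:shift}, Lemma~\ref{l:gram} and
\eqref{e:CS} give
\begin{equation}\label{e:mean}
\|E\Phi(\varphi,a)\|^2=\lim_{T\to\infty}\frac1T\int_{\cG_x}
1_{(0,T]}(t)\,a(\xi)\,\overline{a(G_t\xi)}\,c\,J^{1/2}.
\end{equation}

\section{Proof of Theorem~\ref{t:local}}

Fix $\varphi\ge0$ with integral one and support in $[-\tau,\tau]$, and write
$\Phi=\Phi(\varphi,1)$.

\begin{proof}[Proof of part (a)]
By \eqref{e:mean}, $Q_c(B)=\|E\Phi(\varphi,1_B)\|^2$. This gives existence,
nonnegativity and subadditivity. The measure $\sigma_c:=\mu_{E\Phi}$ is finite
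and invariant. For invariant $A$, \eqref{e:cut} gives
\[
\sigma_c(A)=\|E\,\Pi(1_A)\Phi\|^2=Q_c(A\cap\Sigma_x).
\]
Uniqueness follows from Lemma~\ref{l:aff}. In particular $\sigma_c$ does not
depend on $\cU$, and is unchanged on passing to a subsequence. If
$\cH^n_x(B)=0$, then $\Pi(1_B)U_s\Phi=0$ for all $s$ by \eqref{e:shift} and
\eqref{e:measure}. Averaging in $s$ gives $\sigma_c(B)=0$.
\end{proof}

\begin{proof}[Proof of parts (b) and (c)]
Since $u\in\ker D$, Lemma~\ref{l:point} and \eqref{e:hell} give
\[
\lim_\cU\,(2\pi h_j)^{\frac{n-1}2}|u_j(y_j)|=|\langle u,\Phi\rangle|
=|\langle u,E\Phi\rangle|\le\cA(\mu,\sigma_c).
\]
As $\cU$ is arbitrary, this is the first inequality in (b).

By Lemma~\ref{l:aff} we can write $\mu=F\sigma_c+1_A\mu$, where $F\ge0$ and $A$
are invariant and $\sigma_c(A)=0$. Define
\[
v=\lim_{k\to\infty}\Pi\big(\min(\sqrt F,k)\big)E\Phi+\Pi(1_A)u.
\]
The limit exists because $F\in L^1(\sigma_c)$. Both terms lie in $\ker D$.
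Their measures are $F\sigma_c$ and $1_A\mu$, which are mutually singular, so
$\mu_v=\mu$. The second term is orthogonal to $E\Phi$, and therefore
\[
\langle v,\Phi\rangle=\langle v,E\Phi\rangle=\int\sqrt F\,d\sigma_c
=\cA(\mu,\sigma_c).
\]
Lemma~\ref{l:extract}, with $v^k=v$ and $\Psi^l=\Phi$, turns $v$ into a
quasimode, and Lemma~\ref{l:point} gives (c).

Finally, by \eqref{e:hell} and \eqref{e:measure},
\[
\cA(\mu,\sigma_c)=\langle v,\Phi\rangle\le\cA(\mu,\mu_\Phi)
=\int\varphi\,dt\int\sqrt{f_x}\,d\omega_x,
\]
which is the second inequality in (b).
\end{proof}

\section{Construction of modes}

For $q\in\Sigma$ and $\psi\in C_c^\infty(\R)$ let
$\nu(q,\psi)=\int|\psi(t)|^2\delta_{G_tq}\,dt$. Suppose that $t\mapsto G_tq$ is
injective on $\supp\psi$. Take $x$ and all the $y_j$ to be the base point of
$q$, and let $a$ have norm one and be supported close to $q$. We call
$v=\Phi(\psi,a)$ a \emph{beam}. By \eqref{e:shift} and \eqref{e:measure},
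$\|Dv\|=\|\psi'\|_{L^2}$. As $\supp a$ shrinks, $\mu_v$ tends to $\nu(q,\psi)$,
and $\mu_v$ and $\mu_{Dv}$ are carried by shrinking neighbourhoods of the orbit
segment. Thus for thin beams along disjoint segments, the measures add, and so
do the numbers $\|Dv\|^2$.

\begin{proof}[Proof of Theorem~\ref{t:modes}]
Assume that $\mu(\cP)=0$, or that $P$ is the Laplacian and \eqref{e:BS} holds
along the whole sequence. Fix $\psi\in C_c^\infty((0,1))$ with
$\|\psi\|_{L^2}=1$, and put $\psi_T=T^{-1/2}\psi(\cdot/T)$. For $q\notin\cP$ let
$\nu_q=\nu(q,\psi_T)$. For $q\in\cP$ let $\nu_q$ be the invariant probability
measure on the orbit of $q$. By invariance, $\mu=\int\nu_q\,d\mu(q)$. So $\mu$
is a weak limit of finite convex combinations $\sum_lw_l\nu_{q_l}$, in which
each $q_l$ lies outside $\cP$ or in a component $O$ with $\mu(O)>0$.

Every neighbourhood of a point outside $\cP$ contains an open set of points
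with no period in $(0,T]$. In $O$, the points of least period $T_O$ are open
and dense. After moving the $q_l$ slightly, we may therefore assume that each
is of one of these two types, and that the corresponding segments and closed
orbits are disjoint.

For the first type let $v_l$ be a thin beam with profile $\psi_T$. For the
second, take $x=y_j$ to be the base point of $q_l$. Let $a\neq0$ be supported
so close to $q_l$ that the only loops from $\supp a$ to itself are the
$(kT_O,\xi)$. For $k>0$ these have $J=1$, and $c=1$ by \eqref{e:BS}. Then
\eqref{e:mean} gives $\|E\Phi(\varphi,a)\|^2=\|a\|^2/T_O>0$. Let $v_l$ be this
vector, normalized. It has $Dv_l=0$. Its measure is invariant and carried by
the flow-out of $\supp a$, so it tends to $\nu_{q_l}$ as $\supp a$ shrinks.

The vector $v=\sum_l\sqrt{w_l}\,v_l$ has $\|Dv\|\le\|\psi'\|_{L^2}/T$, and
$\mu_v$ is as close to $\mu$ as we wish. Let $T\to\infty$ and apply
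Lemma~\ref{l:extract} with $\kappa=0$.

Conversely, let $u$ be a Laplace quasimode whose defect measure has
$\mu(O)>0$. Choose $a$ supported in the cone over $O$ with $\int a\,d\mu\ne0$.
Since $\|(\sqrt{-\Delta_g}-h_j^{-1})u_j\|\to0$, formula \eqref{e:DG} gives
$(e^{-iT_O/h_j}-i^{-m_O})\langle\Op_{h_j}(a)u_j,u_j\rangle\to0$. This is
\eqref{e:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}(b) and the last assertion]
Let $u$ be a wide quasimode with defect measure $\mu$. Pass to a subsequence
that realizes $N(u)$ at points $y_j\to x$. For $\varphi$ as in
Lemma~\ref{l:point} with $\e\le\tau$, inequality \eqref{e:hell} gives
\[
N(u)\le\cA(\mu,\mu_{\Phi(\varphi,1)})+C\e^{1/2}.
\]
The affinity vanishes if $\mu\perp\cH^n_x$, and equals
$\int\sqrt{f_x}\,d\omega_x$ if $\mu$ is invariant. Letting $\e\to0$ proves both
upper bounds.

For the lower bound, fix an invariant $\mu$ and a point $x$, and take $y_j=x$.
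Choose $B\subset\Sigma_x$ of full $\omega_x$-measure with $\rho_x(B)=0$. Let
$\theta$ be smooth, with $\theta(0)=0$ and $\theta(t)=\pi/2$ for $|t|\ge\tau$.
Put
\[
v_0=\Phi(\cos\theta,\sqrt{f_x}),\qquad
\beta(G_t\xi)=\sin\theta(t)\quad(|t|\le\tau,\ \xi\in B),
\]
and $\beta=1$ elsewhere on $\Sigma$. Then $\mu=\mu_{v_0}+\beta^2\mu$.

Fix $\psi\in C_c^\infty((0,\tau))$ with $\|\psi\|_{L^2}=1$. The profiles
$\psi_q(t)=\psi(t)\beta(G_tq)$ are smooth and uniformly bounded in $C^1$, and
$\beta^2\mu=\int\nu(q,\psi_q)\,d\mu(q)$ by invariance. Approximate this integral
by a finite convex combination with weights $w_l$. Keeping the profiles, move
the points slightly so that their segments miss one another and miss
$\Lambda_{x,\tau}$. This is possible because the points to be avoided form sets
of dimension at most $n<\dim\Sigma$. Let $v_l$ be thin beams along these
segments, and put $v=v_0+\sum_l\sqrt{w_l}\,v_l$.

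Then $\mu_v$ is as close to $\mu$ as we wish, and $\|Dv\|\le C$ uniformly. If
$\supp\varphi\subset[-\tau,\tau]$ and $\varphi$ is real, the beams are
orthogonal to $\Phi(\varphi,1)$, and only the loops with $t=0$ contribute to
Lemma~\ref{l:gram}. So
\[
\langle v,\Phi(\varphi,1)\rangle
=\int\varphi\cos\theta\,dt\int\sqrt{f_x}\,d\omega_x.
\]
Apply Lemma~\ref{l:extract} with $\Psi^l=\Phi(\varphi_l,1)$, where $\varphi_l$
is an approximate identity. By Lemma~\ref{l:point}, the resulting wide
quasimode satisfies
$(2\pi h_{j_k})^{\frac{n-1}2}u_k(x)\to\int\sqrt{f_x}\,d\omega_x$.
\end{proof}

\section{Failure of the converse: proof of Theorem~\ref{t:example}}
\label{s:example}

We construct a Cantor family of closed geodesics whose lengths are so
scattered that their phases cancel at every frequency.

\begin{lem}\label{l:flat}
There are a nowhere dense compact set $K\subset[\frac34,1]$ and a real function
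$w\in C^\infty(\R)$ with $\supp w'\subset[\frac34,1]$ such that:
\begin{enumerate}
\item[(i)] $K\cap[\frac34,\frac34+\e]$ has positive measure for every $\e>0$;
\item[(ii)] $w'=0$ on $K$, and $w''\ne0$ almost everywhere on
$[\frac34,1]\setminus K$;
\item[(iii)] $\int_Ke^{i\lambda w(I)}b(I)\,dI\to0$ as $|\lambda|\to\infty$, for
every $b\in L^1$.
\end{enumerate}
\end{lem}

\begin{proof}
We work on $[0,1]$ and rescale at the end. At step $k\ge1$, remove from each of
the $2^{k-1}$ remaining intervals its central open interval of length
$4^{-k}$, which we call a gap of level $k$. The set $K$ that is left has
measure $2^{-k-1}$ in each of the $2^k$ intervals remaining after step $k$.
This gives (i).

Let $\vartheta$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with
$\vartheta'$ proportional to $e^{-1/(s(1-s))}$ on $(0,1)$. Let $\vartheta_\Gamma$
be $\vartheta$ rescaled to the gap $\Gamma$. With independent random variables
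$X_\Gamma$, uniform on $[0,1]$, put
\[
w=\sum_{k\ge1}\ \sum_{\Gamma\text{ of level }k}e^{-k^2}X_\Gamma\vartheta_\Gamma .
\]
The series converges in $C^\infty$, we have $0\le w\le1$, and (ii) holds almost
surely.

Let $F(\lambda)=\int_Ke^{i\lambda w}$, and fix $k$ and $\lambda\ge ke^{k^2}$.
Condition on all the variables except those of level $k$, which we label
$X_1,\dots,X_N$ from left to right, $N=2^{k-1}$. The gaps of level $k$ cut $K$
into $N+1$ pieces of measure at most $2^{-k}$. So
\[
F(\lambda)=Z_0+\sum_{l=1}^NZ_l\,\eta_1\cdots\eta_l,\qquad
\eta_l=\exp(i\lambda e^{-k^2}X_l),
\]
where the $Z_l$ are fixed, $|Z_l|\le2^{-k}$, and $|\mathbb E\eta_l|\le2/k$. Drop
$Z_0$, and replace the last factor of each term by $\eta_l-\mathbb E\eta_l$.
This changes the sum by at most $2/k$ and leaves a martingale with increments
bounded by $2^{1-k}$. Azuma's inequality for its real and imaginary parts gives
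\[
\mathbb P\big(|F(\lambda)|>4/k\big)\le4\exp(-2^{k-2}/k^2).
\]
Apply this on a $1/k$-net of $[ke^{k^2},(k+1)e^{(k+1)^2}]$. The resulting
probabilities are summable in $k$, and $|F'|\le1$. By the Borel--Cantelli lemma,
$F(\lambda)\to0$ almost surely as $|\lambda|\to\infty$.

Let $\nu$ be the image of $1_K\,dI$ under $w$. The image of $b1_K\,dI$ has a
density in $L^1(\nu)$, and linear combinations of the exponentials $e^{is\,\cdot}$
are dense in $L^1(\nu)$. This gives (iii).
\end{proof}

\subsection{The metric}

We take $g=dr^2+\alpha(r)^2g_{S^{n-1}}$ on $(\R/2L\Z)\times S^{n-1}$, where
$\alpha$ is even and decreases from $1$ to $\frac12$ on $[0,L]$. We specify the
inverse of $\alpha$ by
\[
r(\rho)=\int_\rho^1R,\qquad R(\rho)=(1-\rho^2)^{-1/2}+R_1(\rho)+R_2(\rho),
\qquad L=r(\tfrac12).
\]
The first correction is
\[
R_1(\rho)=\frac{\delta\rho^2}{2\pi}\int_0^\infty\phi'(\rho\cosh s)\,ds,
\qquad\phi(I)=\frac{w'(I)}I .
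\]
It is smooth for $\rho>0$ and vanishes for $\rho\ge1$. We fix $\delta>0$ so small
that $|R_1|<1$ on $[\frac12,1]$. We then choose $R_2$ smooth on
$(\frac12,\infty)$, zero on $[\frac34,\infty)$, with $R_2'<0$ on
$(\frac12,\frac34)$, and such that $R=(\rho-\frac12)^{-1/2}$ near $\frac12$.

Then $R>0$. Near $r=L$ we have $\alpha=\frac12+\frac14(r-L)^2$. Near $r=0$ we have
$\alpha=\cos s$, where $r-s$ is a flat function of $s$, because $R_1$ is flat at
$1$. So the metric is smooth.

Each geodesic lies over a great circle of $S^{n-1}$, with angle $\theta$, and has
a Clairaut constant $I=\alpha^2\dot\theta\in[0,1]$ with
$\dot r^2=1-I^2/\alpha^2$. For $I\notin\{0,\frac12,1\}$ the pair $(r,\dot r)$ is
periodic. Let $A(I)=\oint\dot r\,dr$, taken over one period. During that period
$\theta$ advances by $-A'(I)$.

For $I<\frac12$ we have $A(I)=\int_0^{2L}(1-I^2/\alpha^2)^{1/2}dr$, so $A''<0$. For
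$I>\frac12$,
\[
A'(I)=-4\int_I^1\frac{I\,R(\rho)\,d\rho}{\rho\sqrt{\rho^2-I^2}}
=-2\pi+\delta w'(I)-4\int_0^\infty\frac{R_2(I\cosh s)}{\cosh s}\,ds .
\]
The contribution of $R_1$ is computed from Abel's identity
\[
\int_I^{I'}\frac{\rho\,d\rho}{\sqrt{(\rho^2-I^2)(I'^2-\rho^2)}}=\frac\pi2 .
\]
Thus $A''>0$ on $(\frac12,\frac34)$, and $A'=-2\pi+\delta w'$ on $[\frac34,1)$.
Altogether,
\begin{equation}\label{e:A}
A'=-2\pi\ \text{ on }K\setminus\{1\},\qquad
A''\ne0\ \text{ almost everywhere on }(0,1)\setminus K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:example}(a)]
Let $x$ be a point with $\alpha>\frac34$. By Lemma~\ref{l:flat}(i), the set
$B\subset\Sigma_x$ of directions with $I\in K\setminus\{1\}$ has positive measure.
By \eqref{e:A} the corresponding geodesics close up after one period $T(\xi)$ of
$(r,\dot r)$. After normalization,
\[
\mu=\int_B\int_0^{T(\xi)}\delta_{G_t\xi}\,dt\,d\omega_x(\xi)
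\]
is an invariant probability measure with $f_x\ne0$. An open set of closed
geodesics would make $A'$ constant on an interval, contrary to \eqref{e:A}. So
$\cP$ is empty, and $\mu$ is a defect measure by Theorem~\ref{t:modes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}(b)]
We first show that for integers $k\ge1$ and $l$, and for $b\in L^1(0,1)$,
\begin{equation}\label{e:RL}
\int_0^1e^{i\lambda(kA(I)+2\pi lI)}b(I)\,dI\to0\qquad(\lambda\to\infty).
\end{equation}
By \eqref{e:A} the phase has nonzero derivative almost everywhere off $K$, and
also on $K$ if $l\ne k$. On these sets it pushes $b\,dI$ forward to an absolutely
continuous measure, and the Riemann--Lebesgue lemma applies. On $K$ with $l=k$,
the phase is $k\delta w$ plus a constant, and Lemma~\ref{l:flat}(iii) applies.
The convergence in \eqref{e:RL} is uniform for $b$ in compact subsets of $L^1$.

Suppose that some quasimode has maximal growth. We may rotate each $u_j$ and pass
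to a subsequence. So we may assume that $u$ has a defect measure, that
$h_j^{(n-1)/2}|u_j(y_j)|$ is bounded below at points
$y_j=(r_j,\vartheta_0)\to x=(r_0,\vartheta_0)$, and that $c_{y_j,h_j}\to c$. Here
we use $z_1=r-r_0$, and normal coordinates $z'$ at $\vartheta_0\in S^{n-1}$. For
$y=(r,\vartheta_0)$ we let $\xi_y$ have the same components as $\xi$ in the
natural orthonormal frames. Its Clairaut constant is then
$I_y=I\alpha(r)/\alpha(r_0)$.

Let $B_\pm=\{\pm\dot r>0\}\subset\Sigma_x$. Almost every loop of positive length
from $B_+$ to $B_+$, or from $B_-$ to $B_-$, consists of $k\ge1$ periods of
$(r,\dot r)$ and $l$ turns of $\theta$. The nearby trajectory from $\xi_y$ returns
to $\{z_1=y_1\}$ after $k$ periods, having advanced by some angle $\Theta$. Its
action is $kA(I_y)+I_y\Theta$, and $\zeta'\cdot(y'-z')=-I_y(\Theta-2\pi l)$. Hence
\[
W_y=kA(I_y)+2\pi lI_y .
\]
The map $\xi\mapsto I$ sends $\omega_x$ to an absolutely continuous measure, and
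dilations act continuously on $L^1$. So \eqref{e:RL} shows that $c=0$ on all these
loops. Therefore $Q_c(B_+)=Q_c(B_-)=0$. The complement of $B_+\cup B_-$ is null, so
Theorem~\ref{t:local}(a) gives $\sigma_c(\Sigma)=Q_c(\Sigma_x)=0$. This
contradicts Theorem~\ref{t:local}(b).
\end{proof}

\appendix
\section{Semiclassical notation and standard facts}\label{a:semi}

We use the calculus of \cite{Zw}, and identify functions with half-densities by
means of the Riemannian volume. The operator $P$ is classical, with Weyl symbol
$p+hp_1+O(h^2)$. A sequence is \emph{compactly microlocalized} if
$(1-\chi_1(P))u_j=O_{C^\infty}(h_j^\infty)$ for some $\chi_1\in C_c^\infty(\R)$.
Besides the symbol calculus, the functional calculus and Egorov's theorem, we use
three known results.

First, by \eqref{e:p}, compactly microlocalized functions satisfy
\begin{equation}\label{e:KTZ}
\|v\|_{L^\infty}\le Ch^{\frac{1-n}2}
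\big(\|v\|_{L^2}+h^{-1}\|(P-\lambda)v\|_{L^2}\big),
\end{equation}
uniformly for $\lambda$ in a neighbourhood of $\supp\chi$. See \cite{KTZ} and
\cite[Section 7.4]{Zw}.

Second, for the Laplacian, let $O$ be a component of $\cP$ and let
$a\in C_c^\infty(T^*M)$ be supported in the cone over $O$. Then by \cite{DG},
\begin{equation}\label{e:DG}
e^{-iT_O\sqrt{-\Delta_g}}\Op_h(a)=i^{-m_O}\Op_h(a)+O_{L^2\to L^2}(h).
\end{equation}

Third, we use the WKB construction of the propagator \cite{Du,MF}. For
$\varphi\in C_c^\infty(\R)$ and $a,b\in C_c^\infty(T^*M)$, the function
\[
\Psi=(2\pi h)^{\frac{n-1}2}\Op_h(b)\int\varphi(t)e^{-itP/h}\Op_h(a)\delta_y\,dt
\]
is a Lagrangian state depending smoothly on $y$. It is associated with the
immersion $\kappa_y:\R\times\Sigma_y\to T^*M$, $(t,\xi)\mapsto G_t\xi$, and has
principal amplitude
\[
\gamma(t,\xi)=\varphi(t)\,a(\xi)\,b(G_t\xi)\,e^{-i\int_0^tp_1(G_s\xi)\,ds}.
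\]
Let $\Omega=\supp\varphi\times(\supp a\cap\Sigma_y)$. The following hold uniformly
in $y$.
\begin{enumerate}
\item[(L1)] The state $\Psi$ is microlocalized to $\kappa_y(\Omega)$.
\item[(L2)] If $\kappa_y$ is injective on $\Omega$, then
$\|\Psi\|_{L^2}^2=\int|\gamma|^2\,dt\,d\omega_y+O(h)$. The same holds for finite
sums of such states, with $\gamma$ the sum of their amplitudes.
\item[(L3)] Write $(z,\zeta)=\kappa_y(t,\xi)$, and let $S$ be the action along the
trajectory. Suppose that $\Omega$ lies in a small set on which $(z_1,\zeta')$ are
coordinates. Then, at a point $X=(X_1,X')$ of the chart, $\Psi(X)$ equals
\[
\frac{i^{-m}\det g(X)^{-1/4}}{(2\pi h)^{\frac{n-1}2}}\int
e^{\frac ih(S+\zeta'\cdot(X'-z'))}
\Big(\gamma\,\Big|\frac{dt\,d\omega_y}{dz_1\,d\zeta'}\Big|^{1/2}+O(h)\Big)
\Big|_{z_1=X_1}d\zeta'.
\]
Near a regular loop, the constant $m\in\Z/4\Z$ is the Maslov index used in
\eqref{e:phase}. It is $0$ for the loops with $t=0$.
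\end{enumerate}

\end{document}
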